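\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\amin}{a_\mathrm{min}}
\newcommand{\amax}{a_\mathrm{max}}
\newcommand{\bmin}{b_\mathrm{min}}
\newcommand{\sess}{\sigma_\mathrm{e}}
\newcommand{\Hyp}{\langle\mathrm{H}\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\begin{document}
\title{{\Large\textbf{An energy proof of instability for the wave equation
with indefinite damping}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Freitas and Krej\v{c}i\v{r}\'{\i}k proved by spectral methods that the wave
equation with damping $\alpha a$, in an arbitrary domain, is unstable for
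large~$\alpha$ whenever the bounded function~$a$ is negative on a set of
positive measure. We deduce this from one test function and one energy
identity. The proof uses no information about the spectrum, and it gives
explicit smooth, compactly supported data whose solution grows exponentially.

We also give a short proof of all parts of their theorem on the real spectrum
of the damped wave operator, without eigencurve asymptotics.
\end{abstract}

\section{Introduction}

Given a domain $\Omega\subseteq\Real^d$, $d\geq1$, which need not be bounded,
and real measurable functions $a,b$ on~$\Omega$, consider the problem
\begin{equation}\label{wave}
  \psi_{tt}+\alpha\,a\,\psi_t+S_0\psi=0\,,\qquad
  \psi(0)=\phi_1\in D(S_0)\,,\qquad
  \psi_t(0)=\phi_2\in D(s_0)\,.
\end{equation}
Here $\alpha>0$, the operator $S_0$ is the Dirichlet realization of
$-\Delta+b$ in $L^2(\Omega)$, and $s_0$ is its quadratic form. Solutions are
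taken in the class
\begin{equation}\label{class}
  C^0\big([0,\infty);D(S_0)\big)\cap C^1\big([0,\infty);D(s_0)\big)
  \cap C^2\big([0,\infty);L^2(\Omega)\big)\,,
\end{equation}
and \eqref{wave} is called \emph{unstable} if it has an unbounded solution.

In 1996 Freitas~\cite{F} showed that a sign-changing damping makes
\eqref{wave} unstable for large~$\alpha$ when $\Omega$ is bounded. Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{FK} removed the restriction on~$\Omega$. They find
the asymptotics of the eigencurves of $S_0+\mu a$ for large~$\mu$, intersect
these curves with a parabola, and convert an intersection into a positive
point in the spectrum of the generator of~\eqref{wave}. As this point need not
be an eigenvalue, they use singular sequences in the conversion, and a theorem
of Sol\`a-Morales to pass from the spectrum to an unbounded solution. The
spectral part of this approach was made quantitative in~\cite{KK}, and the
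passage from spectrum to growth was refined in~\cite{MST}.

Our aim is to prove the instability theorem without passing through the
spectrum. We keep the standing hypothesis of~\cite{FK},
\begin{description}
\item[$\Hyp$] \emph{$a\in L^\infty(\Omega)$, \
$b\in L^\infty_\mathrm{loc}(\Omega)$, \ $\bmin:=\essinf b>-\infty$,}
\end{description}
and write $\amin:=\essinf a$, $\amax:=\esssup a$. The first assertion below is
\cite[Thm.~1]{FK}; the second is the form in which we prove it.

\begin{Theorem}\label{Thm.instability}
Assume $\Hyp$ and $\amin<0$. Then \eqref{wave} is unstable for every~$\alpha$
larger than some $\alpha_0>0$.

More precisely, let $\frac12|\amin|\leq k<|\amin|$. There are
$\varphi\in C_0^\infty(\Omega)$ and $\alpha_0>0$ such that, for each
$\alpha>\alpha_0$, the solution with $\phi_1=\varphi$ and
$\phi_2=k\alpha\varphi$ satisfies
\[
  \|\psi(t)\|_{L^2(\Omega)}\geq c_\alpha\,e^{k\alpha t}
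  \qquad\text{for all } t\geq0\,,
\]
with a constant $c_\alpha>0$.
\end{Theorem}

The idea is to divide the solution by $e^{k\alpha t}$. This replaces the
damping by $\alpha(a+2k)$ and adds $\alpha^2k(a+k)$ to the potential. Because
of the factor~$2$, the same~$k$ can make the new damping non-negative
everywhere and leave the added potential negative somewhere. The new energy is
then non-increasing, and for large~$\alpha$ it can be made to start below zero.
The quotient therefore stays away from zero.

The ingredients are classical. That negative energy together with dissipation
leads to instability is the Kelvin--Tait--Chetaev principle, see~\cite{BKMR}.
Its combination with an exponential substitution was used by
Barston~\cite{B1,B2} for abstract second-order equations with non-negative
damping and a potential energy taking negative values (this attribution is from
memory; no result of those papers is needed here). Our observation is that the
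substitution can also remove the sign change of the damping, at a rate for
which the damping itself supplies the negative potential energy. We know of no
earlier proof of Theorem~\ref{Thm.instability} along these lines.

Section~\ref{Sec.pre} fixes the operators, and Section~\ref{Sec.growth} contains
the whole proof of Theorem~\ref{Thm.instability}. The spectral theorem
\cite[Thm.~2]{FK}, from which instability was originally derived, contains
further information, so we prove it too, in Section~\ref{Sec.real}. That
section keeps the crossing argument of~\cite{F,FK}, but dispenses with
eigencurve asymptotics, Persson's formula, singular sequences and the study of
tangencies. Section~\ref{Sec.remarks} collects some remarks, and the appendix
recalls why \eqref{wave} is well posed.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, and $\Nat^*=\{1,2,\dots\}$. As in~\cite{FK}, the essential
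spectrum $\sess(A)$ of a closed operator is what remains of $\sigma(A)$ after
removing the isolated eigenvalues~$\lambda$ of finite algebraic multiplicity
for which $A-\lambda$ has closed range. Eigenvalues are always counted with
their geometric multiplicity.

\section{Preliminaries}\label{Sec.pre}

\subsection{The Schr\"odinger operators}

The form $s_0[u]=\|\nabla u\|^2+\int_\Omega b|u|^2$ is defined on the closure
$D(s_0)$ of $C_0^\infty(\Omega)$ in the norm given by
\[
  \|u\|_{s_0}^2:=s_0[u]+(1-\bmin)\|u\|^2\,.
\]
The associated self-adjoint operator is~$S_0$. We have $S_0\geq\bmin$, and
$C_0^\infty(\Omega)\subseteq D(S_0)$ because $b$ is locally bounded. For
$\lambda\in\Real$ we introduce the self-adjoint operator $T(\lambda)$ on
$D(S_0)$ and its form $q_\lambda$ on $D(s_0)$ by
\[
  T(\lambda):=S_0+\alpha\lambda\,a+\lambda^2\,,\qquad
  q_\lambda[u]:=s_0[u]+\alpha\lambda\,(u,au)+\lambda^2\|u\|^2\,.
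\]
In particular,
\begin{equation}\label{q}
  q_{k\alpha}[u]=s_0[u]+\alpha^2k\,\big(u,(a+k)u\big)\,.
\end{equation}

\subsection{The damped wave operator}

On $\Hilbert:=D(s_0)\times L^2(\Omega)$, with
$\|\{u,w\}\|_\Hilbert^2:=\|u\|_{s_0}^2+\|w\|^2$, let
\[
  A_\alpha\{u,w\}:=\{w,-S_0u-\alpha aw\}\,,\qquad
  D(A_\alpha):=D(S_0)\times D(s_0)\,.
\]
For $\Psi=\{\psi,\psi_t\}$ the equation in \eqref{wave} reads
$\Psi_t=A_\alpha\Psi$. The following standard fact is proved in the appendix.

\begin{Proposition}\label{Prop.wp}
Under $\Hyp$, the operator $A_\alpha$ generates a $C_0$-semigroup
on~$\Hilbert$, and \eqref{wave} has exactly one solution in the
class~\eqref{class}.
\end{Proposition}

\section{Growing solutions of the damped wave equation}\label{Sec.growth}

\begin{proof}[Proof of Theorem~\ref{Thm.instability}]
By the choice of~$k$, we have $a+2k\geq0$ almost everywhere, while $a+k<0$ on
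some set of finite positive measure. Approximating the indicator function of
this set in $L^2(\Omega)$, and using that $a$ is bounded, we find
$\varphi\in C_0^\infty(\Omega)$ with $(\varphi,(a+k)\varphi)<0$. By~\eqref{q},
there is $\alpha_0>0$ such that $q_{k\alpha}[\varphi]<0$ for all
$\alpha>\alpha_0$.

Fix such an~$\alpha$ and put $\lambda:=k\alpha$. Let $\psi$ solve \eqref{wave}
with $\phi_1=\varphi$, $\phi_2=\lambda\varphi$. Then $v:=e^{-\lambda t}\psi$
lies in the class~\eqref{class} and satisfies
\[
  v_{tt}+\alpha(a+2k)\,v_t+T(\lambda)v=0\,,\qquad
  v(0)=\varphi\,,\qquad v_t(0)=0\,.
\]
Consequently,
\[
  \frac{d}{dt}\Big(\|v_t\|^2+q_\lambda[v]\Big)
  =2\re\big(v_t,v_{tt}+T(\lambda)v\big)
  =-2\alpha\big(v_t,(a+2k)v_t\big)\leq0\,.
\]
Since $a+k\geq-k$, this and~\eqref{q} give, for all $t\geq0$,
\[
  (\bmin-\lambda^2)\,\|v(t)\|^2\ \leq\ q_\lambda[v(t)]
  \ \leq\ q_\lambda[\varphi]\ <\ 0\,.
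\]
Hence $\lambda^2>\bmin$ and
\[
  \|\psi(t)\|^2=e^{2\lambda t}\,\|v(t)\|^2
  \geq\frac{|q_\lambda[\varphi]|}{\lambda^2-\bmin}\;e^{2\lambda t}\,.
  \qedhere
\]
\end{proof}

\section{Real spectrum of the damped wave operator}\label{Sec.real}

We assume $\Hyp$ throughout this section. For $\mu\in\Real$ and $n\in\Nat^*$
set
\[
  \gamma_n(\mu):=\inf_{\substack{L\subseteq D(s_0)\\ \dim L=n}}\
  \max_{\substack{u\in L\\ \|u\|=1}}\big(s_0[u]+\mu(u,au)\big)\,,\qquad
  \gamma_\infty(\mu):=\inf\sess(S_0+\mu a)\,,
\]
with $\inf\varnothing=+\infty$. We use the min--max principle
\cite[Sec.~4.5]{D} in the following form: the sequence $\gamma_n(\mu)$ is
non-decreasing and tends to $\gamma_\infty(\mu)$, and its terms below
$\gamma_\infty(\mu)$ are eigenvalues of $S_0+\mu a$, repeated according to
multiplicity. Let $N_0$ be the number of indices $n\in\Nat^*$ with
$\gamma_n(0)<\min\{0,\gamma_\infty(0)\}$.

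By its definition, each $\gamma_n$ with $n\in\Nat^*$ is Lipschitz with
constant $\|a\|_\infty$. So is the limit $\gamma_\infty$, unless it is
identically~$+\infty$. The corresponding quantities for $T(\lambda)$ are
\[
  f_n(\lambda):=\gamma_n(\alpha\lambda)+\lambda^2\,,\qquad
  n\in\Nat^*\cup\{\infty\}\,.
\]
If $f_n$ is finite at one point, it is thus continuous and tends to $+\infty$
as $\lambda\to+\infty$. Therefore
\begin{equation}\label{cross}
  f_n(\lambda_0)<0\quad\Longrightarrow\quad
  f_n \text{ has a zero in } (\lambda_0,\infty)\,.
\end{equation}

The first lemma turns such zeros into spectrum. It rests on the standard
relation between $A_\alpha$ and $T(\lambda)$, compare \cite[Lem.~2]{FK}
and~\cite{FST}.

\begin{Lemma}\label{Lem.zeros}
\emph{(a)} Every zero of $f_\infty$ belongs to $\sess(A_\alpha)$.

\emph{(b)} If $n\in\Nat^*$, $f_n(\lambda_0)<0$ and $f_\infty$ has no zero in
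$(\lambda_0,\infty)$, then $A_\alpha$ has at least $n$ eigenvalues in
$(\lambda_0,\infty)$.
\end{Lemma}

\begin{proof}
For $\{u,w\}\in D(A_\alpha)$ and $g\in L^2(\Omega)$,
\[
  (A_\alpha-\lambda)\{u,w\}=\{0,-g\}
  \quad\Longleftrightarrow\quad
  w=\lambda u \ \text{ and } \ T(\lambda)u=g\,.
\]
So the kernels of $T(\lambda)$ and $A_\alpha-\lambda$ have the same dimension,
and the range of $T(\lambda)$ is the preimage of the range of
$A_\alpha-\lambda$ under the continuous map $g\mapsto\{0,-g\}$.

\emph{ad}~(a). If $\lambda\in\Real\setminus\sess(A_\alpha)$, then
$A_\alpha-\lambda$ has finite-dimensional kernel and closed range. The same is
then true of $T(\lambda)$, which for a self-adjoint operator means that
$0\notin\sess(T(\lambda))$. Hence $f_\infty(\lambda)\neq0$.

\emph{ad}~(b). For $j\leq n$ we have $f_j(\lambda_0)<0$, so $f_j$ has a zero
$\lambda_j>\lambda_0$ by~\eqref{cross}. Since $f_\infty\geq f_j$ and
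$f_\infty(\lambda_j)\neq0$, we have $f_\infty(\lambda_j)>0$. If $r$ of the
numbers $\lambda_1,\dots,\lambda_n$ equal~$\lambda$, the min--max principle
gives $\dim\ker(A_\alpha-\lambda)=\dim\ker T(\lambda)\geq r$.
\end{proof}

The second lemma repeats the choice of test function in
Section~\ref{Sec.growth}, with $n$ functions instead of one.

\begin{Lemma}\label{Lem.test}
If $0<k<-\amin$ and $n\in\Nat^*$, then $f_n(k\alpha)<0$ for all
large~$\alpha$.
\end{Lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_n$ be the indicator functions of disjoint subsets of
$\{a+k<0\}$ of finite positive measure. The matrix with entries
$(\chi_i,(a+k)\chi_j)$ is diagonal and negative definite. It stays negative
definite when the $\chi_j$ are replaced by sufficiently close
$L^2$-approximations $\varphi_j\in C_0^\infty(\Omega)$. These therefore span an
$n$-dimensional space, on which $q_{k\alpha}$ is negative definite for
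large~$\alpha$ by~\eqref{q}.
\end{proof}

The next statement contains \cite[Thm.~2]{FK}, where $\amin<0<\amax$ is assumed
and the hypothesis of~(i) is written with a limit.

\begin{Theorem}\label{Thm.spectrum}
Assume $\Hyp$ and $\amin<0$, and let $\nu(\alpha)\leq\infty$ be the number of
positive eigenvalues of~$A_\alpha$. Then $\sigma(A_\alpha)$ contains a positive
point for all large~$\alpha$. In addition:
\begin{itemize}
\item[\emph{(i)}]
if $\liminf_{\mu\to+\infty}\gamma_\infty(\mu)/\mu>\amin$, there are
$0<\alpha_1<\alpha_2<\dots$ such that $\nu(\alpha)\geq j$ for all
$\alpha\geq\alpha_j$;
\item[\emph{(ii)}]
if $\gamma_\infty(\mu)>0$ for all $\mu\geq0$, then $\nu(\alpha)\geq N_0$ for all
$\alpha>0$, and there are $0<\alpha_1<\alpha_2<\dots$ such that
$\nu(\alpha)\geq2j+N_0$ for all $\alpha\geq\alpha_j$;
\item[\emph{(iii)}]
if $\gamma_\infty(\mu)<0$ for some $\mu\geq0$, then $\sess(A_\alpha)$ contains
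a positive point for all large~$\alpha$;
\item[\emph{(iv)}]
if $\gamma_\infty(\mu)<0<\gamma_\infty(0)$ for some $\mu\geq0$, then
$\sess(A_\alpha)$ contains two positive points for all large~$\alpha$.
\end{itemize}
If $\amax>0$ is assumed instead of $\amin<0$, the same holds for the negative
spectrum, with $\mu\leq0$ in \emph{(ii)--(iv)} and with the hypothesis
$\limsup_{\mu\to-\infty}\gamma_\infty(\mu)/\mu<\amax$ in~\emph{(i)}.
\end{Theorem}

\begin{proof}
Let $0<k<|\amin|$. By Lemma~\ref{Lem.test}, $f_1(k\alpha)<0$ for
large~$\alpha$. One of the two parts of Lemma~\ref{Lem.zeros} then gives a
point of $\sigma(A_\alpha)$ in $(k\alpha,\infty)$.

\emph{ad}~(i). Take $k$ so close to $|\amin|$ that $\gamma_\infty(\mu)>-k\mu$
for all large~$\mu$. For large~$\alpha$ we then have
\[
  f_\infty(\lambda)>\lambda\,(\lambda-k\alpha)>0
  \qquad\text{for all } \lambda>k\alpha\,.
\]
Lemmas~\ref{Lem.test} and~\ref{Lem.zeros}(b) show that $\nu(\alpha)\to\infty$
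as $\alpha\to\infty$, which is the claim.

\emph{ad}~(ii). The number $N_0$ is finite because
$\gamma_n(0)\to\gamma_\infty(0)>0$. If $N_0\geq1$, Lemma~\ref{Lem.zeros}(b)
with $\lambda_0=0$ and $n=N_0$ gives $\nu(\alpha)\geq N_0$. The hypothesis
of~(i) also holds, so $\nu(\alpha)\to\infty$, and the $\alpha_j$ exist.

\emph{ad}~(iii) and~(iv). For large~$\alpha$ we have
$f_\infty(\mu/\alpha)=\gamma_\infty(\mu)+(\mu/\alpha)^2<0$, so $f_\infty$ has a
zero in $(\mu/\alpha,\infty)$ by~\eqref{cross}. If
$f_\infty(0)=\gamma_\infty(0)>0$, it has another in $(0,\mu/\alpha)$. Now apply
Lemma~\ref{Lem.zeros}(a).

Finally, the unitary map $\{u,w\}\mapsto\{u,-w\}$ transforms $-A_\alpha$ into
the damped wave operator with $-a$ in place of~$a$. This replacement changes
$\gamma_n(\mu)$ into $\gamma_n(-\mu)$ and $\amin$ into $-\amax$, which gives the
statements on the negative spectrum.
\end{proof}

\section{Remarks and open questions}\label{Sec.remarks}

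The rate in Theorem~\ref{Thm.instability} is optimal to leading order
in~$\alpha$. Indeed, the splitting $A_\alpha=J+B$ of the appendix shows that
every solution satisfies
\[
  \frac{d}{dt}\|\Psi\|_\Hilbert^2=2\re(\Psi,B\Psi)_\Hilbert
  \leq\big(2\alpha|\amin|+|1-\bmin|\big)\|\Psi\|_\Hilbert^2\,.
\]
Since $k$ may be arbitrarily close to $|\amin|$, the exponential growth bound
of the semigroup is $|\amin|\,\alpha+o(\alpha)$ as $\alpha\to\infty$ when
$\amin<0$. Also, once one orbit is unbounded, the Banach--Steinhaus theorem
shows that the data with unbounded orbit form a dense $G_\delta$ subset
of~$\Hilbert$.

The threshold is explicit. In Section~\ref{Sec.growth} one may take any
$\varphi\in C_0^\infty(\Omega)$ with $(\varphi,(a+k)\varphi)<0$, and any
$\alpha_0>0$ with
\[
  \alpha_0^2\,k\,\big|\big(\varphi,(a+k)\varphi\big)\big|\geq s_0[\varphi]\,.
\]
We do not claim that this threshold is optimal, since the argument detects only
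growth at a rate of at least $\frac12|\amin|\alpha$. In particular, it does not
address the question, raised in~\cite{FK}, of when a sign-changing damping
gives a stable system for small~$\alpha$.

\appendix
\section{The semigroup property}

We follow the bounded perturbation route suggested in a remark in
\cite[App.~B]{FK}.

\begin{proof}[Proof of Proposition~\ref{Prop.wp}]
Let $P:=S_0+1-\bmin\geq1$ and write $A_\alpha=J+B$, where
\[
  J\{u,w\}:=\{w,-Pu\}\,,\qquad
  B\{u,w\}:=\{0,(1-\bmin)u-\alpha aw\}\,.
\]
The operator $B$ is bounded on~$\Hilbert$, and $J$ has the dense domain
$D(A_\alpha)$. For $\Psi=\{u,w\}$ in this domain,
$(\Psi,J\Psi)_\Hilbert=(Pu,w)-(w,Pu)$ is purely imaginary, so $iJ$ is
symmetric. It is surjective, because $J\{-P^{-1}g,h\}=\{h,g\}$ for all
$\{h,g\}\in\Hilbert$, and hence self-adjoint. By Stone's theorem, $J$ generates
a unitary group.

A bounded perturbation of the generator of a $C_0$-semigroup is again such a
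generator \cite[Chap.~3, Thm.~1.1]{P}, so $A_\alpha$ is one. Consequently
\cite[Chap.~4, Thm.~1.3]{P}, for each initial value in $D(A_\alpha)$ the
equation $\Psi_t=A_\alpha\Psi$ has a unique solution
$\Psi\in C^1([0,\infty);\Hilbert)$ with values in $D(A_\alpha)$. These
solutions are exactly the pairs $\{\psi,\psi_t\}$ in which $\psi$ solves
\eqref{wave} in the class~\eqref{class}.
\end{proof}

\end{document}
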